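\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Convexity Along Generalised Geodesics for Lower Semicontinuous Functions on the $2$-Wasserstein Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real-valued, lower semicontinuous function on the $2$-Wasserstein space is geodesically convex if and only if it is convex along generalised geodesics. No differentiability, continuity or approximation by discrete measures is assumed. The value $+\infty$ may also be allowed, provided that the function is finite on the bounded densities near a Dirac mass; this includes the entropy. Examples show that neither lower semicontinuity nor the condition on the domain can be omitted, and that convexity along all acceleration-free curves does not follow.
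\end{abstract}

\section{Introduction}
\subsection{Generalised Geodesics and Main Result.}
Two notions of convexity underlie the theory of gradient flows on $(\sP_2(\R^d),W_2)$. \emph{Geodesic convexity}, which goes back to McCann \cite{McCann}, is the intrinsic one. \emph{Convexity along generalised geodesics}, introduced by Ambrosio, Gigli and Savar\'e \cite{AGS}, is the one which yields uniqueness for a step of the minimising movement scheme, together with optimal error estimates. The second notion implies the first. For the classical energies, the converse is verified one energy at a time in \cite[Section 9.3]{AGS}.

Parker \cite[Theorem 1.1]{Parker} showed that the converse holds for every differentiable function $F\colon\sP_2(\R^d)\to\R$. Independently, Cavagnari, Savar\'e and Sodini \cite[Theorem 9.1]{CSS} obtained it, when $d\geq 2$, for continuous functions and, more generally, for lower semicontinuous functions with a suitable core of discrete measures which is dense in energy (see also \cite[Section 5.6]{Bertucci}). Beiglb\"ock, Pammer and Schrott \cite{BPS} treat lower semicontinuous functions which are increasing in the convex order.

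All of these results establish a stronger property, namely convexity along every \emph{acceleration-free curve}, also called \emph{total convexity}. This property forces monotonicity in the convex order, and it fails for the entropy and for other internal energies (cf. \cite{BPS,DFN}). Consequently, the results above do not reach the energies which generate diffusion equations. In Section \ref{sec:main}, we prove the following theorem, which does. We write $D(F)$ for the set on which $F$ is finite.

\begin{theorem}\label{main}
Let $F\colon\sP_2(\R^d)\to(-\infty,+\infty]$ be lower semicontinuous and let $\lambda\in\R$. Suppose that $F$ is real-valued or, more generally, that one of the following conditions holds.
\begin{enumerate}[label=\textup{(\Alph*)},itemsep=2pt,topsep=3pt]
\item In some $W_2$-neighbourhood of a Dirac mass, every measure with bounded density belongs to $D(F)$.
\item For some ball of $\R^d$, every measure with bounded density supported in that ball belongs to $D(F)$, and the compactly supported measures are dense in energy.
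\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}[itemsep=2pt,topsep=3pt]
\item $F$ is $\lambda$-geodesically convex.
\item $F$ is $\lambda$-convex along generalised geodesics.
\end{enumerate}
\end{theorem}

Condition (A) holds for the entropy and for the porous medium energies. Condition (B) holds whenever $F$ is defined on the measures over a convex body, is finite on the bounded densities there, and is extended by $+\infty$. In the second statement the base of the generalised geodesic is arbitrary, and need not lie in $D(F)$. For functions satisfying (A) or (B), geodesic convexity may therefore replace convexity along generalised geodesics in results such as the error estimates of \cite[Chapters 4 and 11]{AGS} and the H\"older continuity of the proximal map proved in \cite{DFN}.

The theorem is sharp in three respects. Convexity along acceleration-free curves cannot be added to the list, even for real-valued $F$ (Example \ref{ex:total}). Lower semicontinuity cannot be removed, again even for real-valued $F$ (Example \ref{ex:lsc}). Finally, once $F$ may be infinite, some condition on $D(F)$ is necessary (Example \ref{ex:domain}).

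\subsection{Strategy of Proof - Theorem \ref{main}.}
The arguments of \cite{Parker,CSS} rest on the fact that an acceleration-free curve between discrete measures is piecewise a geodesic. We cannot make the endpoints discrete, since this may change their energy. Instead, we make the \emph{base} discrete.

A discrete base cuts each endpoint into finitely many cells, and we couple corresponding cells optimally. If every cell is then moved slightly towards its atom of the base, gaps open between the cells, and these gaps persist along the whole interpolation. In Lemma \ref{separated}, we show that such a curve is locally a geodesic. Moreover, the gaps are opened by moving each endpoint along a geodesic, so that the cost in energy is asymptotically at most zero.

Two difficulties remain. Firstly, two unbounded cells which slide past one another do not in general form a local geodesic. Nor can the tails be discarded, since $F$ is not continuous. In Lemma \ref{base}, we therefore let a small fraction of the base choose its own position, through a barycentre problem. This fraction absorbs the tails into a single optimally coupled piece and leaves every other cell bounded. Secondly, local convexity gives no information where $F=+\infty$. In Proposition \ref{triangle}, we place our curve in a flat triangle with one vertex at a small copy of the base, and we propagate finiteness across this triangle by the Tietze--Nakajima theorem. Theorem \ref{main} then follows by approximating the base.

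\subsection{A Note.}
The passage from local geodesics to global convexity is an idea of \cite{Parker,CSS}. The action function in Lemma \ref{separated} comes from the standard theory of displacement interpolation (cf. \cite[Chapter 7]{Villani}), and the minimisation problem in Lemma \ref{base} is a constrained variant of the barycentre problem of Agueh and Carlier \cite{AC}.

For real-valued functions, Theorem \ref{main} requires only lower semicontinuity. For functions which take the value $+\infty$, we do not claim that (A) and (B) are the weakest possible conditions. In particular, we have not been able to decide whether it suffices for $D(F)$ to be dense.

\section{Notation and Preliminaries}
\subsection{Notation.}
We write $\sP_2(\R^d)$ for the Borel probability measures on $\R^d$ with finite second moment, equipped with the distance $W_2$. The sets of transport plans and of optimal plans between $\mu$ and $\nu$ are $\Gamma(\mu,\nu)$ and $\Gamma_o(\mu,\nu)$. A measure has \emph{bounded density} if it is absolutely continuous with density in $L^\infty(\R^d)$. A set $\mathscr D\subset\sP_2(\R^d)$ is \emph{dense in energy} for $F$ if every $\mu\in D(F)$ is the limit of measures $\mu_n\in\mathscr D$ with $F(\mu_n)\to F(\mu)$.

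We describe plans by square-integrable random variables, of which only the joint laws matter, and we abbreviate $F(\law(X))$ to $F(X)$. A pair $(X_0,X_1)$ is \emph{optimal} if its law is an optimal plan. It is \emph{uniquely optimal} if its law is the only optimal plan between its marginals. For $t\in[0,1]$ we set $X_t:=(1-t)X_0+tX_1$, and we use the same convention for pairs of points.

A set $S\subset\R^d\times\R^d$ is \emph{cyclically monotone} if
\begin{equation}\label{cyclic}
\sum_{i=1}^n v^i\cdot(u^i-u^{i+1})\geq 0\quad\text{whenever }(u^1,v^1),\dots,(u^n,v^n)\in S\text{ and }u^{n+1}=u^1.
\end{equation}
Equivalently, $\sum_i|u^i-v^i|^2\leq\sum_i|u^i-v^{\pi(i)}|^2$ for every such family and every permutation $\pi$. In particular, $(u-u')\cdot(v-v')\geq0$ for any two points $(u,v),(u',v')$ of $S$.

\subsection{Preliminaries.}
The three notions of convexity differ only in the couplings along which the following inequality is required.
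\begin{equation}\label{convex}
F(X_t)\leq(1-t)F(X_0)+tF(X_1)-\frac{\lambda}{2}t(1-t)\E|X_0-X_1|^2\quad\text{for all }t\in[0,1].
\end{equation}

\begin{defn}
Let $F\colon\sP_2(\R^d)\to(-\infty,+\infty]$ and let $\lambda\in\R$.
\begin{itemize}[itemsep=2pt,topsep=3pt]
\item $F$ is \emph{$\lambda$-geodesically convex} if, for all $\mu_0,\mu_1\in D(F)$, Inequality \eqref{convex} holds for some optimal pair $(X_0,X_1)$ with marginals $\mu_0,\mu_1$.
\item $F$ is \emph{$\lambda$-convex along generalised geodesics} if, for all $\mu_0,\mu_1\in D(F)$ and every \emph{base} $\sigma\in\sP_2(\R^d)$, Inequality \eqref{convex} holds for some triple $(Z,X_0,X_1)$ with marginals $\sigma,\mu_0,\mu_1$ such that $(Z,X_0)$ and $(Z,X_1)$ are optimal.
\item $F$ is \emph{$\lambda$-convex along acceleration-free curves} if Inequality \eqref{convex} holds for every pair $(X_0,X_1)$ with marginals in $D(F)$.
\end{itemize}
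When $\lambda=0$, we omit it from the terminology.
\end{defn}

We collect the facts from optimal transport which we need. They may be found in \cite[Theorem 6.1.4, Lemma 7.2.1, Propositions 7.1.3 and 7.1.5]{AGS} and \cite[Theorem 24.8]{Rockafellar}.

\begin{lemma}\label{facts}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,topsep=3pt]
\item A pair is optimal if and only if its law is concentrated on a cyclically monotone set, and in that case the support of its law is cyclically monotone. Every non-empty cyclically monotone set lies in the subdifferential of a proper convex function.
\item If $(X_0,X_1)$ is optimal and $[s,r]$ is a proper subinterval of $[0,1]$, then $(X_s,X_r)$ is uniquely optimal.
\item If the marginals of a sequence of plans converge in $W_2$, then a subsequence of the plans converges in $W_2$. A $W_2$-limit of optimal plans is optimal.
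\end{enumerate}
\end{lemma}

Observe that a $\lambda$-geodesically convex function satisfies \eqref{convex} for every uniquely optimal pair with marginals in $D(F)$. This is the only way in which geodesic convexity will be applied to a prescribed coupling. We also use the following classical result, for which we refer to \cite{BK}.

\begin{theorem}[Tietze--Nakajima]\label{TN}
Let $E\subset\R^n$ be closed and connected. If every point of $E$ is the centre of a ball whose intersection with $E$ is convex, then $E$ is convex.
\end{theorem}

Lastly, we record a well-known bound on the density of an interpolant.

\begin{lemma}\label{density}
Let $(X,Y)$ be optimal, let $\beta>0$ and let $\gamma\geq0$. Then $X$ is a $\beta^{-1}$-Lipschitz function of $\beta X+\gamma Y$. If $X$ has a density bounded by $M$, then $\beta X+\gamma Y$ has a density bounded by $M\beta^{-d}$.
\end{lemma}
\begin{proof}
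For $(x,y)$ and $(x',y')$ in the support of $\law(X,Y)$, monotonicity gives $|\beta(x-x')+\gamma(y-y')|\geq\beta|x-x'|$. Hence $X=g(\beta X+\gamma Y)$ for a $\beta^{-1}$-Lipschitz map $g$, which we may take to be defined on a closed set $E$. For every compact set $A$, we then have
\[
\PP(\beta X+\gamma Y\in A)\leq\PP(X\in g(A\cap E))\leq M\beta^{-d}\mathscr L^d(A).\qedhere
\]
\end{proof}

\section{Convexity Along Generalised Geodesics}\label{sec:main}
In this section, we first give a criterion for an acceleration-free curve to be locally a geodesic. We then construct generalised geodesics which meet this criterion after a small perturbation, and we show that $F$ is convex along them. We finish with the proof of Theorem \ref{main} and with the three examples announced in the introduction.

\subsection{Curves Made of Separated Pieces.}
The following lemma concerns finitely many geodesics which stay apart from one another. For $p=(p_0,p_1)\in\R^d\times\R^d$, we write $|p|:=|p_0|+|p_1|$.

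\begin{lemma}\label{separated}
For all $\kappa,R>0$ there exists $h>0$ with the following property. Let $S^0,\dots,S^N$ be cyclically monotone sets, each containing a point $p$ with $|p|\leq R$, and suppose that
\begin{equation}\label{gap}
|p_t-q_t|\geq\kappa(1+|p|+|q|)\quad\text{for all }t\in[0,1],\ p\in S^j,\ q\in S^k,\ j\neq k.
\end{equation}
If $(Y_0,Y_1)$ takes its values in $S:=S^0\cup\dots\cup S^N$, then $(Y_s,Y_r)$ is uniquely optimal whenever $0\leq s<r\leq1$ and $r-s\leq h$.
\end{lemma}

\begin{proof}
For each $j$, choose $\bar p\in S^j$ with $|\bar p|\leq R$, and choose a convex function $\varphi_j$ with $S^j\subset\partial\varphi_j$ and $\varphi_j(\bar p_0)=0$. The sets $S^j$ are disjoint by \eqref{gap}, so we may define $u_t\colon S\to\R$ by
\[
u_t(p):=\varphi_j(p_0)-\frac12|p_0|^2+\frac t2|p_1-p_0|^2,\qquad p\in S^j.
\]
Since $\bar p_1\cdot(p_0-\bar p_0)\leq\varphi_j(p_0)\leq p_1\cdot(p_0-\bar p_0)$, we have $|u_t(p)|\leq C(1+|p|)^2$, where $C:=2(1+R)^2$. Set $h_0:=\min\{1,\kappa/2,\kappa^2/(16C)\}$.

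\textbf{Claim:} If $0\leq s<r\leq 1$ and $r-s\leq h_0$, then
\begin{equation}\label{calibration}
u_r(q)-u_s(p)\leq\frac{|q_r-p_s|^2}{2(r-s)}\quad\text{for all }p,q\in S,\text{ with equality when }p=q.
\end{equation}
The case of equality is immediate. If $p$ and $q$ lie in the same set $S^j$, then the inequality $\varphi_j(q_0)-\varphi_j(p_0)\leq q_1\cdot(q_0-p_0)$ gives $u_1(q)-u_0(p)\leq\frac12|q_1-p_0|^2$. Moreover, by convexity of the squared norm,
\[
|q_1-p_0|^2\leq s|p_1-p_0|^2+\frac{|q_r-p_s|^2}{r-s}+(1-r)|q_1-q_0|^2.
\]
Together with the identities $u_s(p)=u_0(p)+\frac s2|p_1-p_0|^2$ and $u_r(q)=u_1(q)-\frac{1-r}2|q_1-q_0|^2$, this proves \eqref{calibration}. If instead $p$ and $q$ lie in different sets, then \eqref{gap} gives
\[
|q_r-p_s|\geq|q_s-p_s|-(r-s)|q|\geq\frac\kappa2(1+|p|+|q|).
\]
The right-hand side of \eqref{calibration} is then at least $2C(1+|p|+|q|)^2$, which bounds the left-hand side. This proves the claim.

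Given $p^1,\dots,p^n\in S$ and a permutation $\pi$, it follows from \eqref{calibration} that
\[
\sum_i|p^{\pi(i)}_r-p^i_s|^2\geq2(r-s)\sum_i\big(u_r(p^{\pi(i)})-u_s(p^i)\big)=\sum_i|p^i_r-p^i_s|^2.
\]
Hence $\{(p_s,p_r):p\in S\}$ is cyclically monotone, and $(Y_s,Y_r)$ is optimal, whenever $r-s\leq h_0$. By Lemma \ref{facts}(ii), the conclusion holds with $h:=h_0/2$.
\end{proof}

\subsection{Almost Discrete Bases.}
We next modify a discrete base on a set of small mass. The modification is chosen so that all but one of the resulting pieces are bounded, which is what allows \eqref{gap} to hold. For $\xi=(z,x_0,x_1)\in(\R^d)^3$, we write $|\xi|:=|z|+|x_0|+|x_1|$.

\begin{lemma}\label{base}
Let $\mu_0,\mu_1\in\sP_2(\R^d)$, with $\mu_0$ atomless. Let $\sigma=\sum_{j=1}^Nm_j\delta_{z_j}$ be a probability measure with distinct points $z_j$ and positive weights $m_j$, and let $\eta\in(0,1)$. There exist a random label $J\in\{0,\dots,N\}$ and a triple $(Z,X_0,X_1)$ such that $\law(X_i)=\mu_i$,
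\begin{equation}\label{labels}
\PP(J=0)=\eta,\qquad\PP(J=j)=(1-\eta)m_j\quad\text{for }1\leq j\leq N,
\end{equation}
and the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,topsep=3pt]
\item $Z=X_{1/2}$ on $\{J=0\}$, and $Z=z_j$ on $\{J=j\}$ for $j\geq1$.
\item The pairs $(Z,X_0)$ and $(Z,X_1)$ are optimal.
\item For each $j\geq 0$, the pair $(X_0,X_1)$ is optimal conditionally on $\{J=j\}$.
\item Let $T^j$ be the support of the conditional law of $(Z,X_0,X_1)$ given $\{J=j\}$. There exists $\kappa>0$ such that $|z-z'|\geq\kappa(1+|\xi|+|\xi'|)$ whenever $\xi=(z,x_0,x_1)\in T^j$, $\xi'=(z',x_0',x_1')\in T^k$ and $j\neq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=(x_0,x_1)$, define
\[
c(x,0):=\frac12|x_0-x_1|^2,\qquad c(x,j):=|x_0-z_j|^2+|x_1-z_j|^2\quad\text{for }j\geq1.
\]
We will use the identity
\begin{equation}\label{parallelogram}
|x_0-z|^2+|x_1-z|^2=\frac12|x_0-x_1|^2+2|x_{1/2}-z|^2.
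\end{equation}
Minimise $\E\,c((X_0,X_1),J)$ over all triples $(X_0,X_1,J)$ which satisfy $\law(X_i)=\mu_i$ and \eqref{labels}. The infimum is finite. It is attained because the admissible laws form a narrowly compact set and $c$ is continuous and non-negative.

Fix a minimiser, and let $\mu_i^j$ be the conditional law of $X_i$ given $\{J=j\}$. On $\{J=0\}$, minimality forces $(X_0,X_1)$ to be conditionally optimal. For $j\geq1$, the cost on $\{J=j\}$ depends only on $\mu_0^j$ and $\mu_1^j$. We may therefore replace the conditional law of $(X_0,X_1)$ on this event by any element of $\Gamma(\mu_0^j,\mu_1^j)$ and still have a minimiser. Choosing an optimal plan for each $j$ gives (iii). We define $Z$ by (i).

By \eqref{parallelogram}, the minimal cost equals $\E[|X_0-Z|^2+|X_1-Z|^2]$. Keeping $(J,Z)$ fixed, use the gluing lemma to construct $X_0',X_1'$ with laws $\mu_0,\mu_1$ such that $(Z,X_0')$ and $(Z,X_1')$ are optimal. By minimality and \eqref{parallelogram},
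\[
\E\big[|X_0-Z|^2+|X_1-Z|^2\big]\leq\E\,c((X_0',X_1'),J)\leq W_2^2(\law(Z),\mu_0)+W_2^2(\law(Z),\mu_1).
\]
This proves (ii).

To prove (iv), fix $j\geq1$ and set $r_j:=\inf\{|z-z_j|:(z,y_0,y_1)\in T^0\}$. Consider the minimiser obtained by using the product plan $\mu_0^j\otimes\mu_1^j$ on $\{J=j\}$. It is an optimal plan for the continuous cost $c$ between the law of its first two components and the law of $J$. Its support is therefore $c$-cyclically monotone (cf. \cite[Theorem 6.1.4]{AGS}). In particular,
\[
c(x,j)+c(y,0)\leq c(x,0)+c(y,j)
\]
for all $x\in\supp(\mu_0^j)\times\supp(\mu_1^j)$ and all $(z,y_0,y_1)\in T^0$, where $y=(y_0,y_1)$. Since $z=y_{1/2}$, Equation \eqref{parallelogram} turns this into $|x_{1/2}-z_j|\leq|z-z_j|$. Consequently,
\[
\Big|\frac{x_0+x_1}2-z_j\Big|\leq r_j\quad\text{for all }x_0\in\supp(\mu_0^j)\text{ and }x_1\in\supp(\mu_1^j).
\]
It follows that each of the two supports lies in a ball of radius $2r_j$. Hence $T^j$ is bounded. Moreover, $r_j>0$, because $\mu_0^j$ is atomless.

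For two points of $T^0$, statement (iii) gives $|x_0-x_0'|^2+|x_1-x_1'|^2\leq4|z-z'|^2$. Thus $|\xi|\leq C(1+|z|)$ on $T^0$, for some constant $C$. If $\xi\in T^0$ and $\xi'\in T^j$ with $j\geq1$, then $z'=z_j$ and, for a constant $C'$ independent of $\xi$ and $\xi'$,
\[
1+|\xi|+|\xi'|\leq C'(1+|z-z_j|)\leq C'(1+r_j^{-1})|z-z'|.
\]
When both labels are non-zero, the estimate in (iv) holds because the sets $T^j$ are bounded and the points $z_j$ are distinct.
\end{proof}

\subsection{Convexity on a Flat Triangle and Proof of Theorem \ref{main}.}
We treat Conditions (A) and (B) together. Let $\|\cdot\|$ denote the $L^2$-norm of a random variable in case (A), and the $L^\infty$-norm in case (B). After a translation of $\R^d$, either condition provides $\varrho>0$ such that
\begin{equation}\label{finite}
F(Y)<+\infty\quad\text{whenever $Y$ has bounded density and }\|Y\|<\varrho.
\end{equation}

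\begin{propn}\label{triangle}
Let $F$ be lower semicontinuous and geodesically convex, and suppose that \eqref{finite} holds. Let $\mu_0,\mu_1\in D(F)$ have bounded densities, and let $(Z,X_0,X_1)$ be given by Lemma \ref{base}, for any $\sigma$ and $\eta$. If $\|X_0\|$ and $\|X_1\|$ are finite, then
\[
F(X_t)\leq(1-t)F(X_0)+tF(X_1)\quad\text{for all }t\in[0,1].
\]
\end{propn}

\begin{proof}
By Lemma \ref{base}(i), the norm $\|Z\|$ is finite. Fix $a\in(0,1]$ with $\|aZ\|<\varrho$. For $P=(b,c)$ with $b,c\geq0$ and $b+c\leq1$, define
\[
y_P(z,x_0,x_1):=(1-b-c)az+bx_0+cx_1,\qquad Y(P):=y_P(Z,X_0,X_1),\qquad f(P):=F(Y(P)).
\]
The function $f$ is lower semicontinuous. By Lemma \ref{base}(i), on each set $T^j$ we have
\begin{equation}\label{piece}
y_P=\beta x_0+\gamma x_1+v
\end{equation}
for constants $\beta\geq b$, $\gamma\geq c$ and $v\in\R^d$ which depend on $P$ and $j$. Choose $\theta\in(0,\frac12)$ so small that $\|Y(b,c)\|<\varrho$ whenever $b+c=\theta$. For $\varepsilon\in(0,\frac12)$, consider the trapezium and the triangle
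\[
\Delta:=\{b,c\geq0,\ \theta\leq b+c\leq1-\varepsilon\},\qquad\Delta':=\{b,c\geq0,\ b+c\leq1-\tfrac\varepsilon2\}.
\]

\textbf{Step 1: $f$ is locally convex on $\Delta$.} Let $P,Q\in\Delta'$, and let $S^j$ be the image of $T^j$ under the map $(y_P,y_Q)$. We verify the hypotheses of Lemma \ref{separated}.

The sum in \eqref{cyclic} is bilinear in the two sequences and is unchanged when either sequence is translated. For points of $T^j$, it is non-negative when the two sequences are the coordinates $(x_0,x_0)$ or $(x_1,x_1)$. By Lemma \ref{base}(iii), it is also non-negative for $(x_0,x_1)$ and $(x_1,x_0)$. Hence \eqref{piece} shows that $S^j$ is cyclically monotone.

Next, let $\xi\in T^j$ and $\xi'\in T^k$ with $j\neq k$, and let $P'\in\Delta'$. By Lemma \ref{base}(ii), we have $(x_i-x_i')\cdot(z-z')\geq0$ for $i=0,1$. It follows that $(y_{P'}(\xi)-y_{P'}(\xi'))\cdot(z-z')\geq\frac{\varepsilon a}2|z-z'|^2$, and so, by Lemma \ref{base}(iv),
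\[
|y_{P'}(\xi)-y_{P'}(\xi')|\geq\frac{\varepsilon a\kappa}2(1+|\xi|+|\xi'|).
\]
Take $P'=(1-t)P+tQ$ and note that $|y_P(\xi)|+|y_Q(\xi)|\leq2|\xi|$. We obtain \eqref{gap} with constant $\varepsilon a\kappa/4$. Neither this constant nor the bound $R:=1+2\max_j\min_{\xi\in T^j}|\xi|$ depends on $P$ and $Q$. Lemma \ref{separated} therefore provides a single $h>0$ which is valid for all $P,Q\in\Delta'$.

The chords of $\Delta'$ which meet $\Delta$ have length at least some $\ell>0$. Indeed, by the sine rule, a chord of length $L$ lies within distance $\sqrt2L$ of a vertex of $\Delta'$, whereas $\Delta$ is at positive distance from these vertices. Any segment $[P,Q]\subset\Delta$ of length at most $h\ell$ thus occupies a fraction at most $h$ of such a chord. Hence $(Y(P),Y(Q))$ is uniquely optimal, and geodesic convexity gives
\begin{equation}\label{local}
f((1-t)P+tQ)\leq(1-t)f(P)+tf(Q)\quad\text{for }P,Q\in\Delta\cap\{f<+\infty\},\ |P-Q|\leq h\ell.
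\end{equation}
In particular, $f$ is convex on every segment of $\Delta$ on which it is finite.

\textbf{Step 2: $f$ is bounded above on three sides of $\Delta$.} Suppose that $b+c=\theta$. Conditionally on each event $\{J=j\}$, the pair $(X_0,X_1)$ is optimal and both of its marginals have bounded density. By \eqref{piece} and Lemma \ref{density}, the conditional law of $Y(b,c)$ has bounded density. As there are finitely many labels, so does the law of $Y(b,c)$, and \eqref{finite} gives $f(b,c)<+\infty$. By Step 1, $f$ is convex, and hence bounded above, on the side $\{b+c=\theta\}$.

The pair $(X_0,aZ)$ is optimal, so $(Y(1,0),Y(\theta,0))$ is uniquely optimal by Lemma \ref{facts}(ii). The same reasoning applies to $X_1$. Consequently, for $b,c\in[\theta,1]$,
\begin{equation}\label{sides}
f(b,0)\leq\frac{b-\theta}{1-\theta}F(X_0)+\frac{1-b}{1-\theta}f(\theta,0),\qquad
f(0,c)\leq\frac{c-\theta}{1-\theta}F(X_1)+\frac{1-c}{1-\theta}f(0,\theta).
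\end{equation}

\textbf{Step 3: $f$ is finite on $\Delta$.} Let $M<+\infty$ be an upper bound for $f$ on the three sides considered in Step 2. The set $\Delta\cap\{f\leq M\}$ is closed and, by \eqref{local}, its intersection with any disc of diameter $h\ell$ is convex. Let $E$ be its connected component which contains the three sides. Then $E$ is closed and connected, and it inherits the same local convexity. By Theorem \ref{TN}, $E$ is convex. Since $E$ contains the four vertices of $\Delta$, we conclude that $E=\Delta$.

\textbf{Step 4: Conclusion.} By Steps 1 and 3, $f$ is convex on the fourth side $\{b+c=1-\varepsilon\}$. That is,
\[
F\big((1-\varepsilon)X_t+\varepsilon aZ\big)\leq(1-t)f(1-\varepsilon,0)+tf(0,1-\varepsilon).
\]
We now let $\varepsilon\to0$, using lower semicontinuity on the left and \eqref{sides} on the right. Since $\theta$ does not depend on $\varepsilon$, this gives the required inequality.
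\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the base is $\sigma=\mu_0$, then $Z=X_0$ and so $(X_0,X_1)$ is optimal. Hence the second statement implies the first. For the converse, note that every pair satisfies
\[
\E|X_t|^2=(1-t)\E|X_0|^2+t\E|X_1|^2-t(1-t)\E|X_0-X_1|^2.
\]
The second moment is finite and continuous, so subtracting $\frac\lambda2\int|x|^2\,d\mu$ from $F(\mu)$ preserves all the hypotheses. We may therefore assume that $\lambda=0$ and, after a translation, that \eqref{finite} holds.

We first approximate the endpoints. Let $\omega$ be the uniform measure on a small ball about the origin, so that $\omega\in D(F)$ by \eqref{finite}. Given $\mu\in D(F)$, let $(\mu^s)_{s\in[0,1]}$ be a geodesic from $\mu$ to $\omega$ along which \eqref{convex} holds. For $s>0$, the measure $\mu^s$ has bounded density by Lemma \ref{density}, and it has compact support if $\mu$ does. Moreover, $\mu^s\to\mu$ and $F(\mu^s)\to F(\mu)$ as $s\to0$, by convexity and lower semicontinuity. Thus the measures with bounded density are dense in energy. In case (B), a diagonal argument shows that the same is true of the compactly supported measures with bounded density.

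Now let $\mu_0,\mu_1\in D(F)$ and let $\sigma\in\sP_2(\R^d)$. Choose $\mu_i^n\in D(F)$ with bounded density, compactly supported in case (B), such that $\mu_i^n\to\mu_i$ and $F(\mu_i^n)\to F(\mu_i)$. Choose also finitely supported measures $\sigma^n\to\sigma$ and numbers $\eta_n\in(0,1)$ with $\eta_n\to0$. Let $J^n$ and $(Z^n,X_0^n,X_1^n)$ be given by Lemma \ref{base} for these data. By Proposition \ref{triangle},
\begin{equation}\label{approximate}
F(X^n_t)\leq(1-t)F(\mu_0^n)+tF(\mu_1^n)\quad\text{for all }t\in[0,1].
\end{equation}
Conditionally on $\{J^n\neq0\}$, the law of $Z^n$ is $\sigma^n$. It follows that
\[
W_2^2(\law(Z^n),\sigma^n)\leq2\,\E\big[|X^n_{1/2}|^2\mathbf 1_{\{J^n=0\}}\big]+2\eta_n\int_{\R^d}|z|^2\,d\sigma^n(z).
\]
The sequences $(\mu_i^n)$ converge in $W_2$, so the variables $|X_i^n|^2$ are uniformly integrable. Since $\PP(J^n=0)=\eta_n\to0$, the right-hand side tends to zero, and hence $\law(Z^n)\to\sigma$.

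By Lemma \ref{facts}(iii), a subsequence of the laws of $(Z^n,X^n_0,X^n_1)$ converges in $W_2$ to the law of a triple $(Z,X_0,X_1)$. This triple has marginals $\sigma,\mu_0,\mu_1$, and both $(Z,X_0)$ and $(Z,X_1)$ are optimal. Along the same subsequence, $\law(X_t^n)\to\law(X_t)$ for every $t$. By lower semicontinuity, we may pass to the limit in \eqref{approximate} and obtain \eqref{convex}.
\end{proof}

The remaining examples show that Theorem \ref{main} is sharp in the sense described in the introduction. The first is a real-valued function which satisfies its hypotheses but none of those in \cite{Parker,CSS,BPS}.

\begin{example}\label{ex:total}
Set $F(\mu):=-\|\rho\|_{L^\infty}^{-1/d}$ if $\mu$ has a bounded density $\rho$, and $F(\mu):=0$ otherwise. This function is real-valued. It is lower semicontinuous because, for each $M$, the measures with density at most $M$ form a closed set. It is also geodesically convex. When both endpoints have bounded density, this follows from the concavity of $t\mapsto\rho_t(X_t)^{-1/d}$ along geodesics, where $\rho_t$ is the density of $X_t$ (cf. \cite{McCann}). In the remaining cases, it follows from Lemma \ref{density} and the bound $F\leq0$.

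Let $X_0$ be uniform on the unit ball and let $X_1:=-X_0$. Then $F(X_{1/2})=0$, whereas $F(X_0)=F(X_1)<0$. Thus $F$ is not convex along acceleration-free curves.
\end{example}

\begin{example}\label{ex:lsc}
Let $d\geq2$. Set $F(\mu):=1$ if $\supp(\mu)$ is connected, and $F(\mu):=0$ otherwise. If $(X_0,X_1)$ is optimal and $0<t<1$, then $X_0$ and $X_1$ are Lipschitz functions of $X_t$ by Lemma \ref{density}. Hence $F(X_t)=1$ implies $F(X_0)=F(X_1)=1$, and so $F$ is geodesically convex.

Let $U$ be uniform on $[-1,1]$, and set
\[
Z:=Ue_1,\qquad X_0:=Ue_1+\operatorname{sgn}(U)e_2,\qquad X_1:=Ue_1-\operatorname{sgn}(U)e_2.
\]
A coupling of $\law(Z)$ and $\law(X_i)$ is optimal precisely when the first coordinates agree almost surely. Therefore this triple defines the only generalised geodesic with the given base and endpoints. Since $X_{1/2}=Z$, we have $F(X_{1/2})=1$, whereas $F(X_0)=F(X_1)=0$. Lower semicontinuity thus cannot be removed from Theorem \ref{main}.
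\end{example}

A closed, geodesically convex set which is not convex along generalised geodesics is exhibited in \cite[Section 1.1]{DFN}, using a base outside the set. In our last example, the base belongs to the set, as is required in \cite{AGS}. It is adapted from the study of the smallest eigenvalue of Gaussian covariances by Altschuler, Chewi, Gerber and Stromme \cite{ACGS}.

\begin{example}\label{ex:domain}
Let $K\subset\sP_2(\R^2)$ be the closed set of centred Gaussian measures with covariance $\Sigma\geq I$. Let $F$ equal $0$ on $K$ and $+\infty$ elsewhere. The optimal map between two elements of $K$ is a positive definite symmetric matrix $T$, and the covariance along the geodesic is $T_t\Sigma_0T_t$, where $T_t:=(1-t)I+tT$. Since $\Sigma_0\geq I$ and $\Sigma_0\geq T^{-2}$, we have $\Sigma_0\geq(1-t)I+tT^{-2}\geq T_t^{-2}$. Hence $F$ is geodesically convex.

Now consider the positive definite matrices
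\[
A:=\begin{pmatrix}10&-3\\-3&1\end{pmatrix},\qquad
B:=\begin{pmatrix}1/3&0\\0&1/31\end{pmatrix},\qquad
C:=\frac{A+B}2,\qquad
\Sigma:=\begin{pmatrix}11&0\\0&s\end{pmatrix}.
\]
We calculate that $|A^{-1}e_1|^2=10$, $|B^{-1}e_1|^2=9$ and $C^{-1}e_1=\frac65(\frac{32}{31},3)$, so that $|C^{-1}e_1|^2>14$. For large $s$, the matrix $\Sigma$ therefore dominates $I$, $A^{-2}$ and $B^{-2}$, but not $C^{-2}$. Let $Z$ be a centred Gaussian with covariance $\Sigma$. The laws of $Z$, $AZ$ and $BZ$ belong to $K$. Since the base is absolutely continuous, the generalised geodesic which they determine is unique. Its midpoint is $\law(CZ)$, which does not belong to $K$.
\end{example}

\end{document}
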